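# Damage spreading below the Curie temperature in the high-dimensional Ising model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two copies of the Glauber dynamics of the nearest-neighbour Ising ferromagnet on $\mathbb Z^d$ start from configurations which differ at one site, and they use the same random numbers to decide when to flip. We prove that, as $d\to\infty$, the set where they differ survives forever with positive probability at every temperature above $(0.827\ldots+o(1))T_c$. Hence in high dimension the spreading temperature is strictly smaller than the Curie temperature $T_c$. We compute the limit of the survival probability at all temperatures and fields, and it is positive exactly in the region predicted by mean-field theory. In the paramagnetic regime we also show that the damage heals exponentially fast beyond an explicit field, which proves the existence of a damage spreading transition.

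*MSC.* 60K35, 82C20. *Key words.* Damage spreading, Glauber dynamics, Ising model, branching random walk, oriented percolation.

## 1. Introduction

Damage spreading is the stochastic counterpart of sensitive dependence on initial conditions. One runs two copies of a spin system with the same noise and asks whether a small initial difference, the *damage*, eventually disappears. The question was raised for the Ising model by Stanley, Stauffer, Kertész and Herrmann [16] and by Derrida and Weisbuch [7], and it is still an active topic in physics; see, for instance, [15].

The answer depends on how the noise is used [10]. If the random number decides the *new value* of a spin (the heat-bath rule), the coupling is monotone and the damage is tied to equilibrium quantities. If it decides whether the spin *flips* (the Glauber rule), monotonicity is lost, and simulations show that damage spreads above a temperature $T_s$. The first simulations found $T_s$ numerically equal to the Curie temperature $T_c$ [16]. Later ones [6, 11, 14] questioned this, and Grassberger [9] obtained $T_s/T_c\approx0.992$ for $d=2$ and $0.922$ for $d=3$. Vojta [17] lists among the unsolved problems that of deciding when the two temperatures coincide. His effective-field calculation [18] gives the ratio $0.827$, together with a spreading line in an external field in the limit of infinite dimension. All these results are numerical or rest on a closure approximation. We know of no proof that damage survives under the Glauber rule on $\mathbb Z^d$ at any finite temperature.

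The purpose of this paper is to prove that $T_s<T_c$ when $d$ is large, and to locate the spreading region as $d\to\infty$. We first define the process.

Let $b>0$ and $h\ge0$. The temperature is $T=2d/b$, and $h$ is the field divided by the temperature. For $\sigma\in\{-1,1\}^{\mathbb Z^d}$ put
$$
M_x(\sigma)=\frac1{2d}\sum_{y\sim x}\sigma(y),\qquad a_x(\sigma)=\tanh(bM_x(\sigma)+h),\qquad c_x(\sigma)=\frac{1-\sigma(x)a_x(\sigma)}2 .
$$
Each site $x$ is *updated* at the times of an independent Poisson process of rate 1. Each update carries an independent uniform mark $U\in[0,1]$, and the spin at $x$ flips if $U<c_x(\sigma)$. This is the Glauber dynamics, which is reversible with respect to the Ising Gibbs measures [12, Chapter IV]. Let $\sigma_t$ and $\sigma'_t$ be two copies driven by the same updates and marks. The damage is
$$
D_t=\{x:\sigma_t(x)\ne\sigma'_t(x)\},
$$
and it *survives* if $D_t\neq\emptyset$ for all $t$. We denote by $\theta_d(b,h)$ the probability of survival when $\sigma_0$ is distributed as the plus state and $\sigma'_0$ is $\sigma_0$ flipped at the origin. The *spreading temperature* is
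$$
T_s(d)=\inf\{T>0:\ \theta_d(2d/T',0)>0\text{ for all }T'>T\}.
$$

Let $m=m(b,h)$ be the largest solution of
$$
m=\tanh(bm+h),\tag{1.1}
$$
and put $\lambda=b(1-m^2)$. For large $d$, an isolated damaged site in equilibrium heals at rate about $m$ and damages its neighbours at total rate about $\lambda$. Our main result says that the damage survives whenever this branching random walk (BRW in short) is supercritical. It is uniform in the initial configurations, and also as the temperature tends to infinity.

**Theorem 1.1.** *For every $\delta\in(0,1)$ there exist $d_0$ and $\theta_0>0$ with the following property. If $d\ge d_0$, $m\le(1-\delta)\lambda$ and $D_0$ is finite and nonempty, then the damage survives with probability at least $\theta_0$.*

In the opposite case we obtain exponential healing, provided that (1.1) has only one solution. This holds, for instance, when $b\le1$.

**Theorem 1.2.** *Suppose that $m>\lambda$ and that $m$ is the only real solution of (1.1). Then there exist $d_0$ and $C,c>0$ such that, if $d\ge d_0$ and $D_0$ is finite, then $\mathbb E|D_t|\le Ce^{-ct}|D_0|$ for all $t\geq0$.*

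The third result holds for all values of the parameters. It shows that the region in Theorem 1.1 cannot be enlarged.

**Theorem 1.3.** *For all $b>0$ and $h\ge0$,*
$$
\lim_{d\to\infty}\theta_d(b,h)=\Big(1-\frac m\lambda\Big)^+ .
$$

Let $u_*=0.808\ldots$ be the positive solution of $\sinh^2u=u$, and put $b_*=u_*/\tanh u_*=1.208\ldots$. When $h=0$, the inequality $m<\lambda$ is equivalent to $b<b_*$.

**Corollary 1.4.**

1. *We have $\limsup_{d\to\infty}T_s(d)/T_c(d)\le1/b_*=0.827\ldots$. In particular $T_s(d)<T_c(d)$ for all large $d$.*
2. *Let $b\le1$, $m_b=(\sqrt{1+4b^2}-1)/(2b)$ and $h_b=\operatorname{artanh}m_b-bm_b$. If $h<h_b$, then $\theta_d(b,h)>0$ for all large $d$. If $h>h_b$, then $\theta_d(b,h)=0$ for all large $d$.*

The transition in (2) takes place at a nonzero field, where by the Lee–Yang theorem there is no thermodynamic transition. At zero field and $b>b_*$ we prove that $\theta_d\to0$, but not that $\theta_d=0$ for fixed $d$; see Remark 3.6.

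The proof of Theorem 1.1 follows a known scheme. One restricts a supercritical BRW to a finite region and a bounded population, and compares the result with oriented percolation. Bramson, Durrett and Swindle [2] used this for the long-range contact process. Bertacchi and Zucca [1] used it for contact processes with many particles per site, including those on percolation clusters. These processes are attractive, so surplus particles can simply be discarded. For survival of non-attractive systems see [3, 13].

Here surplus damage cannot be discarded, because two damaged neighbours of opposite signs cancel each other's effect on a site. Moreover the rates depend on the spins, which may be far from equilibrium. We handle cancellations by showing that the extreme points of any damaged set have many neighbours at which no cancellation is possible (Lemma 3.1). For the rates we use only an upper bound on the local magnetization, which holds after a bounded time from any configuration (Lemma 2.3).

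## 2. Basic definitions and preliminaries

We write $|x|$ for the $\ell^1$ norm and $B(x,r)$ for the corresponding ball, so that $|B(x,r)|\le(2d+1)^r$. The updates, the marks and the initial configurations generate a filtration $(\mathcal F_t)$. From now on $D_0$ is finite.

Write $a_x=a_x(\sigma_t)$ and $a'_x=a_x(\sigma'_t)$. The status of $x$ changes when exactly one copy flips there. Hence
$$
\text{a damaged site }x\text{ heals at rate }\tfrac12|a_x+a'_x|,\tag{2.1}
$$
and an undamaged site becomes damaged at rate $\frac12|a_x-a'_x|$. We call the latter event a *birth*. If $x$ has $k$ damaged neighbours, then by the mean value theorem its birth rate is
$$
\text{at most }\ \frac{bk}{2d}(1-\tilde a_x^2),\quad\text{with equality if }k=1,\tag{2.2}
$$
for some $\tilde a_x$ between $a_x$ and $a'_x$. Thus $D_t$ is dominated by a BRW without deaths which breeds at rate $b/2d$ along each edge. In particular $D_t$ is finite, and if $D_0=\{0\}$, then
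$$
\mathbb E|D_t|\le e^{bt},\qquad \mathbb E\sum_{x\in D_t}e^{|x|}\le e^{ebt}.\tag{2.3}
$$

Events in distant regions are not independent, since we cannot restrict the process to a region. The following notion replaces independence.

**Definition 2.1.** Let $\Lambda\subset\mathbb Z^d$. An event $F$ has *weight at most $w$ in $\Lambda$ on $[s,t]$* if there is a bounded nonnegative càdlàg supermartingale $(Y_u)_{u\in[s,t]}$ such that $Y_s=w$ and $Y_t\ge\mathbf 1_F$, whose paths have finite variation and jump only at updates of sites of $\Lambda$.

It suffices to check $Y_s\le w$, since we may add $w-Y_s$. The bound remains true if we enlarge $\Lambda$, or if we enlarge the interval and extend $Y$ by constants.

**Lemma 2.2.**

1. *If finitely many events $F_k$ have weights at most $w_k$ in $\Lambda$, then the event that at least $\nu>0$ of them occur has weight at most $\nu^{-1}\sum_kw_k$ in $\Lambda$.*
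2. *If $F$ and $G$ have weights at most $w\le1$ and $v\le1$ in $\Lambda$ on two consecutive intervals, then $F\cap G$ has weight at most $wv$, and $F\cup G$ has weight at most $1-(1-w)(1-v)$.*
3. *If finitely many events $F_k$ have weights at most $w_k$ on $[s,t]$ in pairwise disjoint sets $\Lambda_k$, then $\mathbb P(\bigcap_kF_k\mid\mathcal F_s)\le\prod_kw_k$.*

*Proof.* For (1), add the supermartingales and divide by $\nu$.

For (2), truncate the two supermartingales $Y,Y'$ at 1, extend them by constants, and use $YY'$ and $1-(1-Y)(1-Y')$.

For (3), note that a.s. no two sites are updated at the same time. Supermartingales attached to disjoint sets therefore have no common jumps, and $d(YY')=Y_-\,dY'+Y'_-\,dY$. So $YY'$ is a supermartingale attached to the union of the sets, and we conclude by induction. ∎

The next lemma concerns a single copy. It says that the local magnetization falls below the mean-field value after a bounded time, whatever the initial configuration.

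**Lemma 2.3.** *Let $\mathcal K\subset[0,\infty)^2$ be compact and let $\varepsilon>0$. There exist integers $r_0,t_0\geq1$ and $c_0>0$ such that, for all $d$, $(b,h)\in\mathcal K$, $x\in\mathbb Z^d$ and $s+t_0\le s'\le s+t_0+1$, the event*
$$
\{|M_x(\sigma_t)|>m+\varepsilon\text{ for some }t\in[s+t_0,s']\}
$$
*has weight at most $2(2d+1)^{r_0}e^{-c_0d}$ in $B(x,r_0)$ on $[s,s']$. If $\mathcal K$ is a single point at which (1.1) has only one solution, the same holds with $|M_x(\sigma_t)-m|>\varepsilon$ in place of $|M_x(\sigma_t)|>m+\varepsilon$.*

*Proof.* Given $\zeta\ge0$, define
$$
u_0=1,\quad u_{k+1}=\tanh(bu_k+h)+5\zeta,\qquad v_0=-1,\quad v_{k+1}=\tanh(bv_k+h)-5\zeta .
$$
Since $h\ge0$, we have $v_k\ge-u_k$. For $\zeta=0$ the sequence $u_k$ decreases to $m$, which is continuous in $(b,h)$. By Dini's theorem the convergence is uniform on $\mathcal K$. We can therefore choose $r_0$, and then $\zeta\in(0,1)$, so that $u_{r_0}\le m+\varepsilon$ on $\mathcal K$. If the solution is unique, then $v_k$ increases to $m$ for $\zeta=0$, and we can also arrange that $v_{r_0}\ge m-\varepsilon$. Fix an integer $t_1$ with $2e^{-t_1}\le\zeta$, and put $t_0=r_0t_1$.

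Write $M_y(t)=M_y(\sigma_t)$ and $\bar a_y=\frac1{2d}\sum_{z\sim y}a_z$. The drift of $\sigma_t(z)$ is $a_z-\sigma_t(z)$, so
$$
Q_y(t)=M_y(t)-M_y(s)-\int_s^t(\bar a_y-M_y)\,du\tag{2.4}
$$
is a martingale. Its jumps have size $1/d$, occur at updates of neighbours of $y$, and have total rate at most $2d$.

Since $e^z-1-z\le z^2$ for $|z|\le1$, the two processes $\exp(\pm\xi dQ_y(t)-2d\xi^2(t-s))$ are supermartingales for $\xi\in[0,1]$. Take $\xi=\zeta/(4(t_0+1))$ and stop them when $|Q_y|$ reaches $\zeta$. This shows that $\{\sup_{[s,s']}|Q_y|>\zeta\}$ has weight at most $2e^{-c_0d}$, where $c_0=\zeta^2/(8(t_0+1))$.

Suppose now that $|Q_y|\le\zeta$ on $[s,s']$ for all $y\in B(x,r_0-1)$. Variation of constants in (2.4) gives, for such $y$ and $s\le u\le t\le s'$,
$$
M_y(t)\le\sup_{[u,t]}\bar a_y+2e^{-(t-u)}+4\zeta ,
$$
together with the symmetric lower bound. By induction on $k$, we get $v_k\le M_y(t)\le u_k$ for all $y\in B(x,r_0-k)$ and $t\in[s+kt_1,s']$. Take $k=r_0$ and apply Lemma 2.2(1). ∎

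We need the contour estimate for oriented percolation [8, Section 10] in a form which does not assume finite-range dependence.

**Lemma 2.4.** *Let each site of $\{(i,n)\in\mathbb Z\times\mathbb N: i+n\text{ even}\}$ be open or closed. Suppose that, for every finite set $S$, all the sites of $S$ are closed with probability at most $q^{|S|}$, where $q\le1$. Let $\mathcal C$ be the smallest set which contains $(0,0)$, and which contains both sites $(i\pm1,n+1)$ whenever it contains an open site $(i,n)$. Then*
$$
\mathbb P(\mathcal C\text{ is finite})\le\sum_{k\ge4}3^kq^{k/4}.
$$

*Proof.* Surround each $(i,n)\in\mathcal C$ by the diamond $\{(u,v):|u-i|+|v-n|\le1\}$. If $\mathcal C$ is finite, the outer boundary of the union is a circuit through $(0,-1)$. There are at most $3^k$ such circuits with $k$ sides. Half of the sides are upper sides of diamonds of $\mathcal C$, and the centres of those diamonds are closed. Each diamond has two upper sides, so the circuit determines at least $k/4$ closed sites. ∎

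The only fact about the equilibrium state that we use is the following theorem of Bricmont, Kesten, Lebowitz and Schonmann [4].

**Theorem 2.5.** *For fixed $b>0$ and $h\ge0$, the expectation of $\sigma(0)$ in the plus state converges to $m(b,h)$ as $d\to\infty$.*

## 3. Proofs and applications

We begin with five lemmas which lead to Theorem 1.1. In all of them $\delta\in(0,1)$ is fixed and $m\le(1-\delta)\lambda$. The constants depend on $\delta$, but not on $b$ and $h$.

Let us record the range of the parameters. If $m=0$, then $h=0$ and $b\le1$. Otherwise put $u=bm+h$, so that $m=\tanh u$ and $b\le u/\tanh u$. The inequality $m<\lambda$ then gives $\sinh^2u<u$, that is, $u<u_*$. In both cases
$$
b<1.21,\qquad h<0.81,\qquad m<0.67,\qquad m\le b,\qquad h\le2b,\qquad \lambda\ge b/2 .
$$
Call a site *exposed* if it is undamaged and has exactly one damaged neighbour. Since $\cosh^2(b+h)\le20$, it follows from (2.1) and (2.2) that, in every configuration,
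$$
\text{healing rates are at most }3b,\qquad\text{birth rates at exposed sites are at least }\frac b{40d}.\tag{3.1}
$$

Put $\varepsilon=\delta/100$, and let $r_0,t_0,c_0$ be given by Lemma 2.3 with $\mathcal K=[0,2]\times[0,1]$. Fix a set $A$ of $\lceil\varepsilon d\rceil$ coordinates, and define the *level* of $x$ by $\ell(x)=\sum_{k\in A}x_k$. The damage will grow inside a level and travel from one level to the next. For $i\in\mathbb Z$, define the *window* $W_i$ and its *centre* $\Gamma_i$ by
$$
W_i=\{x:|\ell(x)-3i|\le1\},\qquad\Gamma_i=\{x:\ell(x)=3i\}.
$$
A window is *crowded* if it contains at least $H$ damaged sites. The integer $H$ will be chosen later, independently of $d$, and we always assume $\varepsilon d\ge4H$.

The first lemma provides exposed sites. In its second part there is no bound on the amount of damage in level $j$.

**Lemma 3.1.**

1. *If $W_i$ is not crowded, then each damaged site of $\Gamma_i$ has at least $2d(1-2\varepsilon)$ exposed neighbours in $\Gamma_i$.*
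2. *If level $j$ contains a damaged site, and levels $j+1$ and $j+2$ together contain at most $H$, then level $j+1$ contains at least $\varepsilon d/2$ exposed sites. The same holds with $j-1$ and $j-2$ in place of $j+1$ and $j+2$.*

*Proof.* (1) A damaged site $y\in\Gamma_i$ has $2(d-|A|)$ neighbours in $\Gamma_i$, and all their neighbours lie in $W_i$. Any other site is equal or adjacent to at most two of them. Hence at least $2(d-|A|)-2H\geq2d(1-2\varepsilon)$ of them are exposed.

(2) For $k\in A$, let $q_k$ be the largest $k$th coordinate of a damaged site of level $j$. Let $y^k$ be a damaged site of level $j$ which attains it, and put $x^k=y^k+e_k$. Say that a site $z$ *exceeds* $k$ if $z_k>q_k$. The site $x^k$ exceeds $k$ and no other index of $A$, so the sites $x^k$ are distinct.

The neighbours of $x^k$ in level $j$ are the sites $x^k-e_{k'}$ with $k'\in A$. All of them except $y^k$ exceed $k$, and are therefore undamaged.

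A site of level $j+1$ or $j+2$ which is equal or adjacent to $x^k$ exceeds $k$ and at most one other index. So each damaged site of these two levels prevents at most two of the $x^k$ from being exposed. At least $|A|-2H\ge\varepsilon d/2$ exposed sites remain. The last statement follows by reflection. ∎

The next lemma says that a large amount of damage cannot disappear quickly.

**Lemma 3.2.** *Let $L>0$ and $n>n'\ge0$. On an interval of length at most $L/b$, the event that $W_i$ contains at least $n$ damaged sites at some time, and at most $n'$ at a later time, has weight at most $\exp(n'-e^{-6L}n)$ in $W_i$.*

*Proof.* Let $\tau$ be the first time in the interval at which $|D_t\cap W_i|\ge n$. For $t\ge\tau$ put
$$
Z_t=\min(n,|D_t\cap W_i|),\qquad\phi_t=e^{-6L+6b(t-\tau)}\le1 .
$$
Let $Y_t=\exp(-e^{-6L}n)$ before $\tau$, and $Y_t=\exp(-\phi_tZ_t)$ from $\tau$ on. By (3.1), $Z_t$ decreases by one at rate at most $3bZ_t$. Since $e^\phi-1\le2\phi$ for $\phi\le1$, the process $Y$ is a supermartingale. Stop it when $Z_t\le n'$, at which time $Y_t\ge e^{-n'}$. ∎

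We now show that the damage in the centre of a window multiplies, unless the window becomes crowded. This is the step where the supercriticality of the BRW is used. A *round* is a time interval $[s,s+L/b]$. Given $N$ and $1\le n\le N$, let $G_i(n)$ be the event that $|D_s\cap\Gamma_i|\ge n$ and at least one of the following occurs:

- at some time $t$ of the round $D_t\cap\Gamma_i=\emptyset$, and $W_i$ is never crowded during $[s,t]$;
- at the end of the round $\Gamma_i$ contains fewer than $N$ damaged sites, and $W_i$ is never crowded during the round.

**Lemma 3.3.** *There exists $\gamma>0$, depending only on $\delta$, with the following property. For every $N$ there is $L\ge1$ such that, for every $H$, all sufficiently large $d$ and $1\le n\le N$, the event $G_i(n)$ has weight at most $e^{-\gamma n}$ in $\{x:|\ell(x)-3i|\le r_0\}$.*

*Proof.* We may suppose that $|D_s\cap\Gamma_i|\ge n$. Choose $n$ sites of $D_s\cap\Gamma_i$, and let $\rho(x)$ be the distance from $x$ to the nearest of them. Put $r=\lceil\log d\rceil$ and
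$$
V=\{x\in\Gamma_i:\rho(x)\le r\},\qquad Z_t=\sum_{x\in D_t\cap V}e^{-\varepsilon\rho(x)} .
$$
Call a time *tame* if $|M_x|\le m+\varepsilon$ for all $x\in V$ in both copies. At such a time $|a_x|,|a'_x|\le m+b\varepsilon$ on $V$. Let $U_t$ be $b$ times the Lebesgue measure of the set of times in $[s,t]$ which are not tame. Put $K_0=2t_0+1$, and let $E$ be the event that $U_t$ reaches $K_0$ during the round.

We first bound the weight of $E$. Cover the part of the round after $s+t_0$ by at most $L/b+1$ intervals of length at most one. Since $b\le2$, on $E$ at least $1/b$ of these intervals contain a time which is not tame. By Lemmas 2.3 and 2.2(1), the weight of $E$ is at most
$$
4(L+2)N(2d+1)^{r+r_0}e^{-c_0d}.\tag{3.2}
$$
This tends to zero as $d\to\infty$, uniformly in $b$ and $h$.

Next we bound the drift of $e^{-\phi Z}$ for fixed $\phi\le\phi_0:=\delta/24$. Put $\lambda_1=\lambda-5b\varepsilon$ and $\mu_1=m+b\varepsilon$. Then
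$$
\lambda_1\le e^{-\varepsilon}(1-2\varepsilon)\,b\,(1-\mu_1^2),\qquad\lambda_1-\mu_1\ge\delta b/4,\qquad\lambda_1+\mu_1\le3b .
$$
Consider a tame time at which $W_i$ is not crowded.

- Each $y\in D_t\cap V$ heals at rate at most $\mu_1$.
- If moreover $\rho(y)<r$, then by Lemma 3.1(1) and (2.2) births at exposed neighbours of $y$ in $V$ occur at total rate at least $(1-2\varepsilon)b(1-\mu_1^2)$. Each of them increases $Z$ by at least $e^{-\varepsilon}e^{-\varepsilon\rho(y)}$.
- Different sites $y$ have different exposed neighbours, and any other birth can only increase $Z$.
- The sites with $\rho(y)=r$ contribute at most $\eta:=He^{-\varepsilon r}$ to $Z$.

We use $e^z-1\le z(1+\phi)$ and $1-e^{-z}\ge z(1-\phi)$ for $0\le z\le\phi$. Writing $\mathcal L$ for the generator of the pair of copies, we obtain
$$
e^{\phi Z}\mathcal Le^{-\phi Z}\le\phi\big[\mu_1(1+\phi)Z-\lambda_1(1-\phi)(Z-\eta)\big]\le-\frac{\delta b}8\phi Z+b\eta .\tag{3.3}
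$$
At every time, tame or not, (3.1) gives
$$
e^{\phi Z}\mathcal Le^{-\phi Z}\le6b\phi Z.\tag{3.4}
$$

Define
$$
\phi_t=\phi_0\exp\Big(7(U_t-K_0)-\frac{\delta b}8(t-s)\Big),\qquad Y_t=\exp\big(-\phi_tZ_t-b\eta(t-s)\big).
$$
Stop $Y$ as soon as $U_t=K_0$, or $Z_t=0$, or $W_i$ is crowded. Until then $\phi_t\le\phi_0$. The logarithmic derivative of $\phi_t$ equals $-\delta b/8$ at tame times and is at least $6b$ at the other times. By (3.3) and (3.4), the stopped process is a supermartingale. It jumps only at updates of sites of $V$.

Put $2\gamma=\phi_0e^{-7K_0}$, so that $Y_s\le e^{-2\gamma n}$. On $G_i(n)\setminus E$, either $Y$ is stopped with $Z=0$, or it reaches the end of the round with $Z<N$. In both cases its final value is at least
$$
\exp\big(-\phi_0e^{-\delta L/8}N-\eta L\big).
$$
Choose $L\geq1$ so that $\phi_0e^{-\delta L/8}N\le\gamma/4$. Since $\eta\to0$ as $d\to\infty$, the final value is at least $e^{-\gamma/2}$ for large $d$. Thus $G_i(n)\setminus E$ has weight at most $e^{-3\gamma n/2}$. Adding (3.2) proves the claim. ∎

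The following lemma carries damage from a window to the centre of an adjacent one. It needs no information on the spins, and no upper bound on the damage in the first window.

**Lemma 3.4.** *There exists $p>0$, depending only on $\delta$, with the following property. Let $j=i\pm1$ and $L\ge1$. Consider the event that, during a given round, $W_i$ always contains damage, $W_j$ is never crowded, and $\Gamma_j$ contains no damage at the end. This event has weight at most $1-p$ in $W_i\cup W_j$.*

*Proof.* By symmetry take $j=i+1$. We use only the last $1/b$ units of time of the round. Let $X_t$ be the least $k\in\{0,\dots,4\}$ such that level $3j-k$ contains damage, and let $X_t=5$ if there is none. Note that $X_t\le4$ whenever $W_i$ contains damage. We stop as soon as $X_t=5$ or $W_j$ is crowded.

The process $X_t$ increases only when the last damaged site of a level heals, which happens at rate at most $3b$. If $1\le X_t\le4$, then Lemma 3.1(2) applies to level $3j-X_t$. By (3.1), $X_t$ then decreases at rate at least $\alpha b$, where $\alpha=\varepsilon/80$.

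Let $v_t\in[0,1]$ be $b$ times the time left in the round, and put
$$
g(v,k)=e^{-4v}\frac{(\alpha v)^k}{k!}.
$$
This function is nonincreasing in $k$. When $X_t=k\in\{1,\dots,4\}$ and $v_t=v$, the drift of $g(v_t,X_t)$ divided by $b$ is at least
$$
4g(v,k)-\alpha g(v,k-1)+\alpha\big(g(v,k-1)-g(v,k)\big)-3g(v,k)\ge0 .
$$
When $k=0$, it is at least $4g(v,0)-3g(v,0)\ge0$. Hence the stopped process $1-g(v_t,X_t)$ is a supermartingale. It starts from at most $1-p$, where $p=e^{-4}\alpha^5/5!$, and it ends at 1 on the event in question. ∎

We can now define the blocks. A *block* consists of $2J$ consecutive rounds. The window $W_i$ is *occupied* if $\Gamma_i$ contains at least $N$ damaged sites or $W_i$ contains at least $H'$.

**Lemma 3.5.** *For every $\kappa>0$ there exist $J,N,L,H',H$ such that the following hold for all sufficiently large $d$.*

1. *The event that $W_i$ is occupied at the beginning of a block, while at least one of $W_{i-1}$ and $W_{i+1}$ is not occupied at its end, has weight at most $\kappa$ in $\{x:|\ell(x)-3i|\le r_0+4\}$.*
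2. *If $\Gamma_i$ contains damage at the beginning of a round, then $W_i$ is occupied at its end with conditional probability at least $1-e^{-\gamma}-\kappa$.*

*Proof.* Recall that $p$ and $\gamma$ depend only on $\delta$. Choose $J$, and then $N$, so that
$$
2\big(1-p(1-e^{-\gamma})\big)^J\le\kappa/3,\qquad6Je^{-\gamma N}\le\kappa/3 .
$$
Take $L$ from Lemma 3.3. Finally choose $H'\geq1$, and then $H>H'$, so that
$$
\exp(-e^{-12JL}H')\le\kappa/12,\qquad\exp(H'-e^{-12JL}H)\le\kappa/12 .
$$
Consider the following three events in the block.

(a) One of $W_{i-1},W_i,W_{i+1}$ is crowded at some time and later contains at most $H'$ damaged sites; or $W_i$ contains at least $H'$ damaged sites at some time and later contains none.

(b) One of $G_{i-1}(N),G_i(N),G_{i+1}(N)$ occurs in some round.

(c) For $j=i-1$ or $j=i+1$, the window $W_i$ always contains damage, $W_j$ is never crowded, and $\Gamma_j$ contains fewer than $N$ damaged sites at the end of every even-numbered round.

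By Lemmas 3.2 and 3.3, each of (a) and (b) has weight at most $\kappa/3$. For (c), fix $j$ and group the rounds in $J$ pairs. In each pair, either the event of Lemma 3.4 occurs in the first round, or $G_j(1)$ occurs in the second. By Lemma 2.2(2), this union has weight at most $1-p(1-e^{-\gamma})$, and the weights of the $J$ pairs multiply. Hence (c) has weight at most $\kappa/3$.

Suppose that none of the three events occurs and that $W_i$ is initially occupied. We claim that $W_i$ contains damage throughout the block. If it starts with at least $H'$ damaged sites, this holds because (a) fails. Otherwise $\Gamma_i$ starts with at least $N$. Since (b) fails, $\Gamma_i$ contains damage until the first time that $W_i$ is crowded. From that time on, $W_i$ contains damage because (a) fails.

Now let $j=i\pm1$. If $W_j$ is ever crowded, then it is occupied at the end, because (a) fails. Otherwise, since (c) fails, $\Gamma_j$ contains at least $N$ damaged sites at the end of some round. Since (b) fails, the same is true at the end of every later round. This proves (1).

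For (2), if $W_i$ is not occupied at the end of the round, then either $G_i(1)$ or the first alternative in (a) has occurred. ∎

*Proof of Theorem 1.1.* Put $R=r_0+3$. Given $\kappa'>0$, choose $\kappa\le(1-e^{-\gamma})/2$ so small that
$$
\sum_{k\ge4}3^k\kappa^{k/(4R)}\le\kappa',
$$
and take the constants of Lemma 3.5. Divide time into blocks, numbered by $n\geq0$. Declare $(i,n)$ closed if the event of Lemma 3.5(1) occurs for $W_i$ in the $n$th block.

Any finite set $S$ of sites $(i,n)$ contains at least $|S|/R$ sites whose first coordinates are congruent modulo $R$. For those with the same $n$, the sets in Lemma 3.5(1) are pairwise disjoint. We apply Lemma 2.2(3) in each block and condition on the blocks in turn. It follows that all the sites of $S$ are closed with probability at most $\kappa^{|S|/R}$.

Suppose that $W_0$ is occupied at time 0. By induction on $n$, if $(i,n)$ belongs to the set $\mathcal C$ of Lemma 2.4, then $W_i$ is occupied at the beginning of the $n$th block. If $\mathcal C$ is infinite, the damage is therefore nonempty at arbitrarily large times, and hence at all times. Lemma 2.4 gives
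$$
W_0\text{ occupied at time }0\quad\Longrightarrow\quad\mathbb P(\text{the damage survives})\ge1-\kappa' .\tag{3.5}
$$
This holds for all $d\ge d_0(\delta,\kappa')$ and for every choice of $A$.

For a general $D_0$, translate so that $0\in D_0$, and take $\kappa'=1/2$. Lemma 3.5(2), the Markov property and (3.5) prove the theorem with $\theta_0=(1-e^{-\gamma})/4$. ∎

*Proof of Theorem 1.2.* Choose a new $\varepsilon>0$ with $b\varepsilon<m$ and
$$
\gamma_1:=m-b\varepsilon-b\big(1-(m-b\varepsilon)^2\big)>0 ,
$$
and take $r_0,t_0,c_0$ from the second part of Lemma 2.3. Call a site *calm* if $|M_x-m|\le\varepsilon$ in both copies. At a calm site, $a_x$ and $a'_x$ are both at least $m-b\varepsilon$.

Suppose first that $D_0=\{0\}$. By (2.1) and (2.2), a damaged site which is calm together with all its neighbours contributes at most $-\gamma_1$ to the drift of $|D_t|$. Any other damaged site contributes at most $b$. Let $f(t)$ be the expected number of damaged sites of the second kind. Then, for almost every $t$,
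$$
\frac d{dt}\mathbb E|D_t|\le-\gamma_1\mathbb E|D_t|+(b+\gamma_1)f(t).
$$
Put $r=\lceil\log d\rceil$. We use (2.3) outside $B(0,r)$ and Lemma 2.3 inside it, and obtain for $t\ge t_0$
$$
f(t)\le e^{ebt-r}+4(2d+1)^{r+r_0+1}e^{-c_0d}.
$$
Fix $t_2>t_0$ with $e^{bt_0-\gamma_1(t_2-t_0)}\le1/4$. The bound on $f$ tends to zero uniformly on $[t_0,t_2]$. Together with (2.3), this gives $\mathbb E|D_{t_2}|\le1/2$ for all large $d$, uniformly in $\sigma_0$.

For a general $D_0$ we use path coupling [5]. Join $\sigma_0$ to $\sigma'_0$ by $|D_0|$ single flips, and run all the intermediate configurations with the same updates and marks. The triangle inequality gives $\mathbb E|D_{t_2}|\le|D_0|/2$, and similarly (2.3) gives $\mathbb E|D_t|\le e^{bt}|D_0|$. By the Markov property,
$$
\mathbb E|D_t|\le2e^{bt_2}2^{-t/t_2}|D_0|.\qquad∎
$$

*Proof of Theorem 1.3.* Fix $t>0$ and an integer $K$. Constants in this proof may depend on $b,h,t,K$, but not on $d$. The process $(\sigma_u)$ is stationary and translation invariant.

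Lemma 2.3 and stationarity give $\mathbb E(M_x-m)^+\to0$, while Theorem 2.5 gives $\mathbb EM_x\to m$. Hence $\mathbb E|M_x-m|\to0$. Now use (2.4) with $s=0$, together with
$$
|\bar a_x-M_x|\le|M_x-m|+\frac b{2d}\sum_{y\sim x}|M_y-m|,\qquad \mathbb EQ_x(t)^2\le2t/d .
$$
By Doob's inequality, $\mathbb E\sup_{u\le t}|M_x(\sigma_u)-m|\to0$. Therefore the bounded random variables
$$
\Delta_x=\sup_{u\le t}\Big(|M_x(\sigma_u)-m|+\frac1{2d}\sum_{y\sim x}|M_y(\sigma_u)-m|\Big)
$$
satisfy $\mathbb E\Delta_x^2=\mathbb E\Delta_0^2\to0$.

Let $\tau$ be the minimum of $t$ and the time of the $K$th birth. Let $\mathcal R$ be the set of sites which are damaged at some time before $\tau$. We claim that
$$
\mathbb E\sum_{x\in\mathcal R}\Delta_x\to0 .\tag{3.6}
$$
Call $x$ *susceptible* if it has an update at a time $u\le t$ whose mark is within $bK/2d$ of $c_x(\sigma_{u-})$. Before $\tau$ there are at most $K$ damaged sites, so by (2.2) births occur only at susceptible sites. Trace back the times at which sites are first damaged. Each site of $\mathcal R$ is then the end of a self-avoiding path $0=x_0,\dots,x_k$, with $k<K$, in which $x_1,\dots,x_k$ are susceptible.

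Condition on the path $(\sigma_u)_{u\le t}$. The marks of its flips are then independent and uniform below the corresponding values of $c_x$. The other updates form an independent Poisson process with marks above $c_x$. Since $c_x$ is bounded away from zero, the sites are susceptible independently, with probabilities at most $C(1+n_x)/d$, where $n_x$ is the number of flips at $x$. The $n_x$ are bounded by the numbers of updates, which are independent Poisson variables. There are at most $(2d)^k$ paths of length $k$. By the Cauchy–Schwarz inequality, the left side of (3.6) is at most $C'(\mathbb E\Delta_0^2)^{1/2}$, which proves the claim.

Before $\tau$, the values of $M_x$ in the two copies differ by at most $K/d$. Moreover, all but a bounded number of the neighbours of damaged sites are exposed. By (2.1) and (2.2), the total healing rate and the total birth rate therefore differ from $m|D_u|$ and $\lambda|D_u|$, respectively, by at most
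$$
C\Big(\frac1d+\sum_{x\in\mathcal R}\Delta_x\Big).
$$
Let $\xi_u$ be a linear birth and death process started from 1, with birth rate $\lambda$ and death rate $m$ per individual. Couple the jumps of $\xi_u$ and $|D_u|$ at the smaller of their two rates. By (3.6), with probability tending to one we have $|D_u|=\xi_u$ for all $u\le\tau$.

The survival probability of $\xi$ is $(1-m/\lambda)^+$. If $\xi$ dies out before $\tau$ and the coupling succeeds, then the damage dies out too. Letting $d\to\infty$ and then $t,K\to\infty$, we obtain
$$
\limsup_{d\to\infty}\theta_d(b,h)\le(1-m/\lambda)^+ .
$$

For the lower bound suppose that $m<\lambda$, and choose $\delta\in(0,1)$ with $m\le(1-\delta)\lambda$. Fix $\kappa'>0$ and the corresponding $N$ in (3.5). The process $\xi$ reaches $N$ with probability at least $1-m/\lambda$. So, if $t$ and $K$ are large and then $d$ is large, $|D_u|$ reaches $N$ before $\tau$ with probability at least $1-m/\lambda-\kappa'$.

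At that moment at most $K$ coordinates are nonzero on the damaged set, because each birth brings in at most one new coordinate. Choose $A$ disjoint from them. Then all the damage lies in $\Gamma_0$, and so $W_0$ is occupied. The strong Markov property and (3.5) give
$$
\liminf_{d\to\infty}\theta_d(b,h)\ge1-m/\lambda-2\kappa' .
$$
Since $\kappa'$ is arbitrary, the theorem follows. ∎

*Proof of Corollary 1.4.* (1) Let $h=0$. If $b\le1$, then $m=0$. If $b>1$, then $m/\lambda=\sinh^2u/u$, where $u=bm$, and this ratio increases with $b$ and equals 1 at $b_*$. Hence, given $b_0<b_*$, one value of $\delta$ works in Theorem 1.1 for all $b\in(0,b_0]$. It follows that $T_s(d)\le2d/b_0$ for large $d$. On the other hand, for every $b_1>1$, Theorem 2.5 shows that the spontaneous magnetization at $b_1$ is positive for large $d$. Thus $T_c(d)\ge2d/b_1$. Let $b_0\uparrow b_*$ and $b_1\downarrow1$.

(2) For $b\le1$, equation (1.1) has only one solution. It is strictly increasing in $h$, and $m=\lambda$ exactly when $m=m_b$, that is, when $h=h_b$. The two claims follow from Theorems 1.1 and 1.2. ∎

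**Remark 3.6.** The proofs require $d$ to be large and say nothing about $d=2,3$. They also leave open whether $\theta_d(b,0)=0$ for fixed large $d$ and $b>b_*$, which would give the lower bound on $T_s/T_c$ matching Corollary 1.4(1). Theorem 1.2 does not apply there, since (1.1) has three solutions. One would have to exclude that the damage lives forever on the boundaries of rare droplets of the minus phase, and this seems to require bounds on the lifetime of such droplets.
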